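# Dark quantum dimers in a squeezed vacuum: classification, convergence, and timescales

Claude

*Autonomous unpublished manuscript*

**Abstract.** Squeezed vacuum in a bidirectional waveguide can drive an atomic array into a pure state of entangled dimers. We determine the dark states of this system for any number of atoms, any positions, and any nonzero squeezing. They have a basis of noncrossing pairings, built from subradiant singlets and squeezed dimers, in which no squeezed dimer lies under another bond. When no two neighbors are a multiple of half a wavelength apart, only the nearest-neighbor dimer chain can be dark, and we prove that it then attracts every initial state. For generic dimerized arrays under strong squeezing, the slow dynamics reduces to a classical contact process, and the relaxation rate is exponentially small in the atom number. A sufficiently steep ladder of static detunings preserves the dimer chain and makes the preparation time logarithmic in the atom number.

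## I. INTRODUCTION

Atoms that share an environment can be protected from it by interference. If the environment carries quantum correlations, the protected states can inherit them, and dissipation becomes a source of entanglement. To use this mechanism in a large array one must know which states are protected, whether the array reaches them, and how long this takes.

Squeezed light is known to stabilize pure states of atoms at equivalent positions [1] and of atomic pairs [2,3]. Gutiérrez-Jáuregui, Asenjo-Garcia, and Agarwal [4] extended the idea to arrays spread along a bidirectional waveguide. They showed that a product of nearest-neighbor dimers is dark for suitable spacings, and gave an interference argument against other dimer products. Convergence to this state, and an exponential growth of the preparation time, were inferred from simulations of small arrays.

More is known for unidirectional channels, where an upstream pair evolves independently of the atoms after it [5,6]. For two such channels driven by squeezed light, Agustí *et al.* [7] established uniqueness of the steady state and found numerically that detunings let the pairs form in parallel. Coherently driven relatives of these schemes have been extended to spin ensembles [8] and studied through speed limits [9]. These results do not cover the array of Ref. [4], in which every atom acts back on every other.

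In this work we answer the three questions for that array at arbitrary size. Theorem 1 gives all dark states, with no assumption on the positions or on the form of the state. Theorem 2 proves global convergence. Theorem 3 proves an exponential slowdown at strong squeezing, and Theorem 4 shows how to remove it. The main tool is an operator with a one-way, cascaded structure hidden in the bidirectional dynamics.

Section II introduces the model. Section III classifies the dark states, and Sec. IV treats convergence. Timescales are the subject of Sec. V, and Sec. VI concludes.

## II. BACKGROUND

### A. Model and master equation

Consider $N$ two-level atoms at positions $r_1<\dots<r_N$, with Pauli operators $X_n,Y_n,Z_n$ and phases $\theta_n=k_0r_n$. We write $\equiv$ for equality modulo $\pi$. Atoms $n$ and $n+1$ are *Bragg neighbors* if $\theta_n\equiv\theta_{n+1}$.

Both propagation directions carry a minimum-uncertainty squeezed vacuum with $N_{\rm ph}>0$ photons per mode. Set $\mu=\sqrt{N_{\rm ph}+1}$ and $\nu=\sqrt{N_{\rm ph}}$. The master equation of Ref. [4] is

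$$\dot\rho=-\frac{i\gamma}{4}[H,\rho]+\frac\gamma2\sum_{\pm}\mathcal D[\mu J_\pm+\nu J_\pm^\dagger]\rho, \tag{1}$$

where $\mathcal D[L]\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$, $J_\pm=\sum_ne^{\mp i\theta_n}\sigma_-^{(n)}$, and

$$H=\sum_{n<m}\sin(\theta_m-\theta_n)(X_nX_m+Y_nY_m). \tag{2}$$

A *dark state* is an eigenstate of $H$ annihilated by both jump operators.

### B. Removing the squeezing strength

Define $Z=\sum_nZ_n$ and

$$\begin{aligned}A&=\sum_n\cos\theta_n\,X_n,& B&=\sum_n\sin\theta_n\,Y_n,\\ A'&=\sum_n\sin\theta_n\,X_n,& B'&=\sum_n\cos\theta_n\,Y_n.\end{aligned} \tag{3}$$

With $g=\mu+\nu$, the jump operators equal $(L_1\mp L_2)/2$, where $L_1=gA-iB'/g$ and $L_2=gB+iA'/g$. Hence

$$\dot\rho=\frac\gamma4\big(-i[H,\rho]+\mathcal D[L_1]\rho+\mathcal D[L_2]\rho\big). \tag{4}$$

We use the nonunitary transformation $\Lambda=(\nu/\mu)^{Z/4}$ of Agarwal and Puri [1]. It commutes with $H$ and obeys $\Lambda^{-1}\sigma_\mp\Lambda=(\nu/\mu)^{\pm1/2}\sigma_\mp$. Therefore

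$$\Lambda^{-1}L_1\Lambda=2\sqrt{\mu\nu}\,A,\qquad \Lambda^{-1}L_2\Lambda=2\sqrt{\mu\nu}\,B. \tag{5}$$

The no-jump Hamiltonian $H_{\rm eff}=H-\frac i2\sum_jL_j^\dagger L_j$ transforms into $G-i(\mu^2+\nu^2)(A^2+B^2)$, with

$$G=H+M,\qquad M=B'A-A'B. \tag{6}$$

Dark states and invariant subspaces are thus governed by $A$, $B$, and $G$, none of which depends on $N_{\rm ph}$. The proofs in Secs. III and IV use this transformed frame.

## III. DECAY CHANNELS AND DARK STATES

### A. Classes of atoms

A shift of $\theta_n$ by $\pi$ is undone by reversing $X_n$ and $Y_n$. We may therefore take $\theta_n=\epsilon_n\alpha_n\in(-\pi/2,\pi/2]$, with $\alpha_n\ge0$, $\epsilon_n=\pm1$, and $\epsilon_n=1$ if $\theta_n=0$. Put $c_n=\cos\alpha_n$ and $s_n=\sin\alpha_n$, and introduce local Pauli operators

$$(x_n,y_n,z_n)=(X_n,\epsilon_nY_n,\epsilon_nZ_n).$$

Atoms with the same $\alpha_n$ form a *class*; a related grouping into collective spins appears in Ref. [10]. A class is *nodal* if $\alpha=0$ or $\pi/2$, so that its atoms sit at nodes of one standing wave. Otherwise it is *regular*. For a class $a$, let $\mathbf S_a=\sum_{n\in a}(x_n,y_n,z_n)$ and $\mathbf T_a=\sum_{n\in a}\epsilon_n(x_n,y_n,z_n)$. Then

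$$A=\sum_ac_aS_a^x,\quad B=\sum_as_aS_a^y,\quad A'=\sum_as_aT_a^x,\quad B'=\sum_ac_aT_a^y,\quad Z=\sum_aT_a^z. \tag{7}$$

The double commutator with $\sum_nh_nx_n$ multiplies $y_m$ by $4h_m^2$. Polynomials in this double commutator therefore split any linear combination of the $y_m$ according to the value of $|h_m|$. The same holds with $x$ and $y$ exchanged. We call this step *separation*.

By separation, any complex algebra containing $1$, $A$, and $B$ contains $S_a^x$ when $c_a\ne0$ and $S_a^y$ when $s_a\neq0$. It therefore contains:

- All collective rotations of each regular class.
- The *flips* $\prod_{n\in a}x_n$ for $c_a\ne0$ and $\prod_{n\in a}y_n$ for $s_a\ne0$. Conjugations by flips commute, so the part of an element with a given pattern of signs under them is again in the algebra.
- The projector $P_a$ onto the state in which class $a$ is fully polarized along its *reference axis*. This axis is $x$, unless $c_a=0$, in which case it is $y$.

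### B. Building blocks: Two kinds of bond

Two atoms are annihilated by the jump operators in the following states [4]:

$$\begin{aligned}|\psi^{(0)}_{nm}\rangle&\propto|g_ne_m\rangle-e^{i(\theta_m-\theta_n)}|e_ng_m\rangle&&\text{if }\theta_n\equiv\theta_m,\\ |\psi^{(1)}_{nm}\rangle&\propto\mu|g_ng_m\rangle-e^{i(\theta_n+\theta_m)}\nu|e_ne_m\rangle&&\text{if }\theta_n\equiv-\theta_m.\end{aligned} \tag{8}$$

The first is a subradiant singlet and the second a squeezed dimer. In a regular class, $\Lambda^{-1}$ maps either one to the singlet of the local Pauli operators. In a nodal class both are allowed, and their images span $|{+-}\rangle$ and $|{-+}\rangle$ along the reference axis.

Join all atoms in pairs by noncrossing arcs, and place an allowed state from Eq. (8) on each arc. We call the resulting product an *admissible covering* if every arc that lies under another arc carries $\psi^{(0)}$.

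**Theorem 1.** *For any positions and any $N_{\rm ph}>0$, all dark states have zero energy, and the admissible coverings form a basis of the space of dark states.*

The next two subsections give the proof.

### C. A hidden cascade

On the common kernel of $A$ and $B$, the operator $H/2$ agrees with

$$K=\tfrac12(H+A'A-B'B)=\sum_{n<m}\epsilon_m\,(s_mc_n\,x_nx_m-c_ms_n\,y_ny_m). \tag{9}$$

This operator is Hermitian and does not depend on $\epsilon_1$.

A *run* is a maximal group of consecutive atoms with the same phase. Appending one or more atoms of phase $\epsilon\alpha$ and total Pauli spin $\boldsymbol\Sigma$ gives

$$\begin{aligned}A&\to A+c\,\Sigma^x,\qquad B\to B+s\,\Sigma^y,\\ K&\to K+\epsilon(s\,\Sigma^xA-c\,\Sigma^yB)+\tfrac12\epsilon sc\,[(\Sigma^x)^2-(\Sigma^y)^2].\end{aligned} \tag{10}$$

Each run thus enters only through its total spin, and all earlier atoms enter only through the triple $(A,B,K)$.

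Define a *word* as an array in which every run is restricted to its symmetric subspace, with two provisos:

- A nodal first run is restricted further to one of its two fully polarized states along the reference axis.
- If the first run is a single regular atom, the second run, when present, belongs to another class.

By Eq. (10), the state space of a word is invariant under $A$, $B$, and $K$.

**Lemma.** *The algebra $\mathcal C$ generated by $1,A,B,K$ acts irreducibly on every word.*

*Proof.* A global flip preserves $K$ and changes only the sign of $A$ or $B$. We may therefore assume that a nodal first run is positively polarized. Let $\Omega$ be the state in which all classes are polarized. The generators are Hermitian, so it suffices to show that every nonzero invariant subspace $\mathcal U$ contains $\Omega$.

We use induction on the number of runs. A single run is either one-dimensional or an irreducible spin. For a longer word, let the last run have class $a$, sign $\epsilon$, and spin $\boldsymbol\Sigma$. Let $\Omega'$ be the polarized state of the earlier runs.

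Contract the vectors of $\mathcal U$ with arbitrary states of the last run. By Eq. (10), the span of the results is invariant under the operators $A$ and $B$ of the shorter word, and hence also under its $K$. By induction this span is the whole shorter word. Some $v\in\mathcal U$ therefore has a nonzero partial overlap $\langle\Omega'|v\rangle$.

It is now enough to find a projector $\Pi$ on the earlier runs such that

$$\Pi\,\Omega'=\Omega',\qquad \Pi\in\mathcal C,\qquad \boldsymbol\Sigma\,\Pi\in\mathcal C. \tag{11}$$

Indeed, a suitable polynomial in $\boldsymbol\Sigma$ times $\Pi$ then maps $v$ to a vector that overlaps $\Omega$, and $\prod_bP_b$ extracts $\Omega$.

We first isolate pieces of $K$. For two classes $a\neq b$, the $xx$ terms joining them are odd under exactly those $y$ flips of $a$ and $b$ that lie in the algebra. At most one class lacks a $y$ flip, so this sign pattern is nontrivial and identifies the two classes. The $yy$ terms are identified in the same way by $x$ flips. Both groups of terms therefore belong to $\mathcal C$. So do the terms within a single regular class, since a quarter turn of that class about $z$ reverses their sign and preserves the terms within other classes.

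For $m\in a$, let $h_m$ count the atoms of class $b$ to its left, and let $e_m=\sum_{n\in b,\,n>m}\epsilon_n$. Put $u=s_ac_b$ and $u'=c_as_b$, so that $u-u'=\sin(\alpha_a-\alpha_b)\ne0$. Polarizing class $b$ along $x$ in the $xx$ terms, or along $y$ in the $yy$ terms, gives

$$\sum_{m\in a}(u\,\epsilon_mh_m+u'e_m)\,x_m,\qquad -\sum_{m\in a}(u'\epsilon_mh_m+u\,e_m)\,y_m. \tag{12}$$

If $uu'\ne0$, both classes are regular. We rotate them to align the two expressions and eliminate $e_m$. If $u'=0$, the first expression suffices. In both cases

$$P_b\sum_{m\in a}\epsilon_mh_mx_m\in\mathcal C,\qquad S_a^y\in\mathcal C. \tag{13}$$

If $u=0$, the second expression gives Eq. (13) with $x$ and $y$ exchanged, after rotating class $b$ to its reference axis if it is regular.

Three cases remain.

(i) *The preceding run belongs to a class $b\neq a$.* Then $h_m$ is positive and maximal exactly on the last run. Separation in Eq. (13) gives one component of $\boldsymbol\Sigma P_b$, and commutators give the others. Take $\Pi=P_b$.

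(ii) *The preceding run belongs to class $a$, which has only one earlier atom.* Then $a$ is regular, and that atom has sign $-\epsilon$. By the second proviso, it is preceded by an atom of some class $b\ne a$. All $h_m$ are equal and positive. Combining Eq. (13) with $\mathbf S_a$ isolates the last run, and we again take $\Pi=P_b$.

(iii) *The preceding run belongs to class $a$, which has at least two earlier atoms.* Again $a$ is regular. Subtract $\frac12\epsilon s_ac_a[(S_a^x)^2-(S_a^y)^2]$ from the terms of $K$ within class $a$, and add the same operator turned by $\pi/2$ about $x$. Up to a nonzero factor, the result is

$$\sum_{\substack{n<m\ \text{in }a\\ \epsilon_m=-\epsilon}}(2x_nx_m-y_ny_m-z_nz_m)\in\mathcal C. \tag{14}$$

This operator does not act on the last run. Each summand has eigenvalues $2,2,0,-4$, and is maximal only when its two spins are aligned along $\pm x$. The final atom of the preceding run is coupled to all atoms of class $a$ before it. The top eigenspace is therefore spanned by the two states in which the earlier atoms of class $a$ all point along $+x$ or all along $-x$.

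Let $\Pi$ project onto this eigenspace. A single spin flip leaves it, so $\Pi S_a^{y,z}\Pi=\Sigma^{y,z}\Pi$. A commutator gives $\Sigma^x\Pi$, which establishes Eq. (11). ∎

### D. Counting the dark states

Start from the empty word, a one-dimensional space with $A=B=K=0$, and add the atoms from left to right. Equation (10) gives four rules.

1. An atom added to the empty word gives one word if it is regular, and two if it is nodal.
2. An atom with the phase of the last run gives the direct sum of two words, with that run lengthened or shortened by one. This is addition of spins, or of polarizations for a nodal first run. A run of length zero disappears.
3. If the word is a single regular atom and the new atom has the opposite phase, we reverse the irrelevant sign $\epsilon_1$ and apply rule 2.
4. In every other case the atom starts a new run.

The Hilbert space is thus a direct sum of words, one for each history. A nonempty word is irreducible and does not have $A=B=0$, so it contains no dark state. The dark space is the sum of the copies of the empty word, and $H$ vanishes on it.

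Open an arc whenever the word grows, and close the latest open arc whenever it shrinks. Histories ending in the empty word become noncrossing pairings. Inner arcs are closed by rule 2 and join equal phases. Outer arcs join equal or opposite phases, and count twice if nodal. The dimension of the dark space therefore equals the number of admissible coverings.

Each covering is dark. By Eq. (10), a singlet of adjacent atoms with equal phases drops out of $A$, $B$, and $K$, so the inner arcs can be removed from the inside out. The first remaining pair is annihilated by its own $A$, $B$, and $K$, and drops out as well. The same then applies to each later pair.

Linear independence follows from a triangularity argument of the kind used for valence-bond bases [11]. On nodal outer arcs use the basis $|{+-}\rangle,|{-+}\rangle$. Expand each covering along the reference axes, and read each spin configuration as a walk with steps $\pm1$. The modulus of the height never exceeds the number of arcs overhead. Orienting every arc like the outer arc above it gives a configuration that attains this bound everywhere. That configuration occurs in another covering only if the latter has a strictly larger total arc length. The coverings are therefore independent, and Theorem 1 follows. ∎

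## IV. THE DIMERIZED CHAIN AS A GLOBAL ATTRACTOR

If two atoms are Bragg neighbors, their total spin is conserved and the steady state is not unique. If there are no Bragg neighbors, an admissible covering has no inner arc, because an innermost one would join Bragg neighbors. A dark state then exists precisely when

$$N\text{ is even and }\ \theta_{2k-1}+\theta_{2k}\equiv0\ \text{ for all }k, \tag{15}$$

and it is the dimer chain

$$|\Psi\rangle=\bigotimes_{k=1}^{N/2}|\psi^{(1)}_{2k-1,2k}\rangle. \tag{16}$$

Equidistant arrays with $N\geq4$ require a phase step that is a multiple of $\pi/4$, in agreement with Ref. [4].

**Theorem 2.** *Let $N_{\rm ph}>0$, and suppose that there are no Bragg neighbors.*

*(a) If Eq. (15) holds, every initial state converges to $|\Psi\rangle\langle\Psi|$.*

*(b) If Eq. (15) fails and no atom is nodal, every initial state converges to a unique steady state of full rank.*

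Part (b) includes arrays with an odd number of atoms. In part (a) no atom is nodal either, since a nodal atom and its partner would be Bragg neighbors. All classes are therefore regular in this section.

### A. Recovering the cascade

Let $\mathcal A$ be the algebra generated by $1,A,B,G$. Under the global flip $\prod_nx_n$, the operator $H$ is even and $M$ is odd, so both belong to $\mathcal A$. The flips of individual classes split $M$ into

$$c_a^2T_a^yS_a^x-s_a^2T_a^xS_a^y,\qquad c_ac_bT_a^yS_b^x-s_as_bT_b^xS_a^y\quad(a\ne b). \tag{17}$$

Adding to the first operator its quarter turn about $z$ gives

$$T_a^yS_a^x-T_a^xS_a^y=\tfrac i4\big([\mathbf S_a^2,T_a^z]-8T_a^z\big)\in\mathcal A. \tag{18}$$

Between initial spin $j$ and final spin $j'$ of class $a$, this equals $i[j'(j'+1)-j(j+1)-2]\,T_a^z$. Since $|j'-j|\le1$, the coefficient vanishes only for $j=0$, $j'=1$. Hence $\mathbf T_a(1-Q_a)\in\mathcal A$, where $Q_a$ projects onto spin zero of class $a$.

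Multiplying the second operator in Eq. (17) by $Q_a$ on the right gives $T_a^yS_b^xQ_a\in\mathcal A$. Together with rotations, these facts show that every product of a component of $\mathbf T_a$ with a component of $\mathbf S_b$, in this order, lies in $\mathcal A$. This includes $b=a$.

Equations (7) and (9) now give $K\in\mathcal A$. Also $Z\sum_b\mathbf S_b^2\in\mathcal A$, and $\sum_b\mathbf S_b^2$ is invertible outside the range of $Q=\prod_bQ_b$. Thus

$$K\in\mathcal A,\qquad Z(1-Q)\in\mathcal A. \tag{19}$$

### B. Invariant subspaces and convergence

Let $p$ be the largest integer such that the first $p$ pairs satisfy $\theta_{2k-1}+\theta_{2k}\equiv0$. The rules of Sec. III D split the Hilbert space into words $\mathcal E_0,\dots,\mathcal E_p$. In $\mathcal E_k$ the first $k$ pairs are singlets. For $k<p$ the next pair is a triplet, and all remaining atoms are unrestricted.

The dimensions are $3\cdot2^{N-2k-2}$ for $k<p$ and $2^{N-2p}$ for $k=p$. They are all different. By the Lemma and Eq. (19), every $\mathcal A$-invariant subspace is therefore a sum of some of the $\mathcal E_k$.

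For $1\le k\le p$, let $v_k\in\mathcal E_k$ consist of $k$ singlets followed by spins with $z_n=1$. The vector $v_k'=(Z_1+Z_2)v_k$ has a triplet on the first pair, so it lies in $\mathcal E_0$. Moreover $\langle v_k'|Z|v_k\rangle\neq0$.

If $2k<N$, both vectors have $\sum_nz_n\ne0$ and are annihilated by $Q$. If $2k=N$, the vector $v_k'$ has spin one and is still annihilated by $Q$. Hence $Z(1-Q)$ connects $\mathcal E_0$ to every $\mathcal E_k$, and connects $\mathcal E_k$ back to $\mathcal E_0$ unless $2k=N$. The only possible proper nonzero invariant subspace is the line through $\Lambda^{-1}\Psi$, which is present exactly when Eq. (15) holds.

Now let $\rho$ be a steady state, with support projector $\Pi$. The equation $(1-\Pi)\dot\rho(1-\Pi)=0$ shows that the support is invariant under $L_1$ and $L_2$. The equation $(1-\Pi)\dot\rho\,\Pi=0$ then shows that it is invariant under $H_{\rm eff}$. By Eqs. (5) and (6), $\rho$ either has full rank or equals $|\Psi\rangle\langle\Psi|$.

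If there were two steady states, the line through them would meet the boundary of the state space at two distinct steady states of deficient rank. This is impossible. Finally, a finite-dimensional Lindblad equation with a unique steady state converges to it from every initial state [12]. This proves Theorem 2. ∎

## V. TIMESCALES

Throughout this section Eq. (15) holds, and $N_p=N/2\ge2$ is the number of pairs.

### A. Exponentially slow self-organization

Suppose that there are no Bragg neighbors and that the pairs have distinct angles $\alpha_k$, so that each pair is a regular class. This is the generic dimerized geometry. For $k\neq l$ define

$$w_{kl}=1+\frac{c_k^2c_l^2}{c_k^2+s_l^2}+\frac{s_k^2s_l^2}{s_k^2+c_l^2}. \tag{20}$$

The fractions are at most $c_l^2$ and $s_l^2$, so $1\le w_{kl}\le2$. Let $w_-$ and $w_+$ be the smallest and largest of these numbers, and let $\chi=w_+/w_-\le2$. Let $\Delta$ be the smallest nonzero decay rate of Eq. (1).

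**Theorem 3.** *For these arrays, $\Delta=\dfrac{2\gamma}{9N_{\rm ph}}[\lambda+o(1)]$ as $N_{\rm ph}\to\infty$, where*

$$\tfrac12(1+3\chi)^{1-N_p}\le\lambda\le4N_p^3\,(1+3/\chi)^{1-N_p}. \tag{21}$$

In particular, $\lambda\le4N_p^3(2/5)^{N_p-1}$ for every such geometry. If the positions approach the quarter-wavelength lattice, then $\alpha_k\to\pi/4$ and $\chi\to1$. The bounds then tend to $2\cdot2^{-N}$ and $2N^3\,2^{-N}$.

*Proof.* We expand Eq. (4), in the original frame, as $\frac\gamma4(g^2\mathcal L_0+\mathcal L_1+g^{-2}\mathcal L_2)$. Here $\mathcal L_0=\mathcal D[A]+\mathcal D[B]$ and $\mathcal L_2=\mathcal D[A']+\mathcal D[B']$.

The map $\mathcal L_0$ is self-adjoint and nonpositive, and its kernel is the commutant of $A$ and $B$. By Sec. III A, this kernel is spanned by the projectors $\Pi_I$ onto triplets for the pairs in a set $I$ and singlets for the others.

Let $F=G+iZ$, which is the Hermitian part of $G$. For $f$ commuting with $A$ and $B$, the cross terms of Eq. (4) give

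$$\mathcal L_1f=-i[F,f]-2\{Z,f\},\qquad\mathcal L_1^\dagger f=i[F,f]. \tag{22}$$

The projection of $\mathcal L_1$ onto the kernel therefore vanishes. By degenerate perturbation theory [13], the slow eigenvalues are $\gamma/(4g^2)$ times those of the projection of $\mathcal L_2+\mathcal L_1\mathcal R\mathcal L_1$, up to $o(g^{-2})$. Here $\mathcal R$ inverts $-\mathcal L_0$ outside its kernel. All other decay rates are of order $g^2$.

Write $O_{JI}=\Pi_JO\Pi_I$ and use the Hilbert–Schmidt product. By Eq. (22), the rate from $\Pi_I/3^{|I|}$ to a configuration $J\ne I$ is

$$3^{-|I|}\Big[\|A'_{JI}\|^2+\|B'_{JI}\|^2+2\,{\rm Re}\,\big\langle F_{JI},\mathcal R(F-2iZ)_{JI}\big\rangle\Big]. \tag{23}$$

The operator $\mathbf T_k$ exchanges singlet and triplet, while $\mathbf S_l$ acts within the triplet. Each term of $F$ therefore changes at most one pair. Terms involving different sets of pairs carry inequivalent representations of the pair rotations. They do not mix under $\mathcal R$ and contribute additively to Eq. (23).

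*One-pair terms.* The singlet–triplet block of each component of $\mathbf T_k$ has squared norm 4, and $\mathcal RT_k^z=T_k^z/2$. The one-pair part of $G$ annihilates the singlet. Hence $F$ acts as $iT_k^z$ from singlet to triplet, and as $-iT_k^z$ in reverse. Equation (23) gives the rates $4-4=0$ and $(4+12)/3=16/3$, respectively.

*Two-pair terms.* The part of $F$ in which pair $l$ changes pair $k$ is

$$\pm(s_kc_lT_k^xS_l^x-c_ks_lT_k^yS_l^y)+c_kc_lT_k^yS_l^x-s_ks_lT_k^xS_l^y. \tag{24}$$

The last two terms are eigenoperators of $-\mathcal L_0/2$, with eigenvalues $c_k^2+s_l^2$ and $s_k^2+c_l^2$. On the components $(xx,yy,zz)$, the same map has the matrix

$$\begin{pmatrix}s_k^2+s_l^2&0&-2s_ks_l\\0&c_k^2+c_l^2&-2c_kc_l\\-2s_ks_l&-2c_kc_l&2\end{pmatrix}.$$

It sends $(s_kc_l,\,c_ks_l,\,s_lc_l)/(s_k^2-s_l^2)$ to $(s_kc_l,\,-c_ks_l,\,0)$, and these two vectors have scalar product 1. The three contributions add up to $w_{kl}$.

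When pair $l$ is a triplet, each block of $T_k^iS_l^j$ has squared norm $4\times8=32$. The resulting rates are $32w_{kl}/3$ from singlet to triplet and $32w_{kl}/9$ in reverse. Both vanish when $l$ is a singlet.

In units of $8\gamma/(9g^2)\simeq2\gamma/(9N_{\rm ph})$, pair $k$ therefore changes at the rates

$$\text{singlet}\to\text{triplet}:\ 3\sum_{l\in I}w_{kl},\qquad \text{triplet}\to\text{singlet}:\ \frac32+\sum_{l\in I\setminus\{k\}}w_{kl}. \tag{25}$$

This is a classical contact process. A triplet heals on its own, but it can also excite every other pair. Let $\mathcal Q$ be its generator, acting on functions that vanish at $I=\emptyset$. Its smallest decay rate $\lambda$ is real and has a nonnegative left eigenvector, by the Perron–Frobenius theorem.

We bound $\lambda$ by comparison with birth–death chains. Given birth rates $b_m$ and death rates $d_m$, with $b_{N_p}=0$, define an increasing function by $f(0)=0$ and

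$$f(m)-f(m-1)=\sum_{j=m}^{N_p}\frac1{d_j}\prod_{i=m}^{j-1}\frac{b_i}{d_i}. \tag{26}$$

It satisfies $d_m[f(m)-f(m-1)]-b_m[f(m+1)-f(m)]=1$. We evaluate it at $m=|I|$.

First take $b_m=3w_-m(N_p-m)$ and $d_m=w_+m(m+1)$. These underestimate the total birth rate and overestimate the total death rate of Eq. (25). Thus $-\mathcal Qf\le1$, and pairing with the left eigenvector gives $\lambda\le1/f(1)$. Here

$$f(1)=\sum_{j=1}^{N_p}\binom{N_p-1}{j-1}\frac{(3/\chi)^{j-1}}{w_+j^2(j+1)}\ge\frac{(1+3/\chi)^{N_p-1}}{4N_p^3}.$$

Next take $b_m=3w_+m(N_p-m)$ and $d_m=w_-m(m-\frac14)$. The comparisons reverse, so $\lambda\ge1/f(N_p)$. We have $j/d_j\le4/3$, and $i/(i-\frac14)\le(i+1)/i$ gives

$$\prod_{i=m}^{j-1}\frac{N_p-i}{i-\frac14}\le j\binom{N_p-m}{j-m}.$$

The increment in Eq. (26) is thus at most $\frac43(1+3\chi)^{N_p-m}$. Summing over $m$ yields $f(N_p)\le2(1+3\chi)^{N_p-1}$. ∎

### B. Fast stabilization with detunings

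Equation (25) attributes the slowdown to pairs exciting one another. This can be suppressed by giving each pair its own frequencies, as proposed for unidirectional networks in Ref. [7]. Add to Eq. (1) the term $-i[H_\delta,\rho]$, with

$$H_\delta=\frac\delta2\sum_{k=1}^{N_p}k\,(Z_{2k}-Z_{2k-1}). \tag{27}$$

Since $H_\delta\Psi=0$, the dimer chain remains exactly dark. We assume that the broadband and Markov approximations hold across the detunings.

**Theorem 4.** *There is a constant $C$, depending only on $N_{\rm ph}>0$, such that for every geometry obeying Eq. (15), every $\delta\ge C\gamma N\ln N$, and every initial state,*

$$1-\langle\Psi|\rho(t)|\Psi\rangle\le CN\,e^{-\gamma t/C}. \tag{28}$$

*Proof.* We use a Lyapunov operator with a first-order averaging correction. Set $\gamma=1$ and choose the phases so that $\theta_{2k-1}=-\theta_{2k}$. Let $q_k$ project onto the complement of the dimer on pair $k$, and let $q=\sum_kq_k$. The constants $C_i$ below depend only on $N_{\rm ph}$.

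Write the Heisenberg generator as $i[H_\delta,\cdot]+\mathcal M$, and split $\mathcal M=\sum_k\mathcal M_k+\sum_{k<l}\mathcal M_{kl}$ into one- and two-pair terms. Each term kills operators that act trivially on its pairs. Each also maps Hermitian operators annihilating $\Psi$ to operators of the same kind, because the corresponding parts of $H$ and of the jump operators annihilate $\Psi$. An operator $O$ of this kind, supported on a set $I$ of pairs, obeys

$$\pm O\le\|O\|\sum_{k\in I}q_k, \tag{29}$$

where $\|O\|$ is now the operator norm.

Averaged over the rotation generated by $H_\delta$, the one-pair master equation has no Hamiltonian and the two jump operators

$$\mu\sigma_-^{(2k-1)}+\nu\sigma_+^{(2k)},\qquad \mu\sigma_-^{(2k)}+\nu\sigma_+^{(2k-1)}.$$

It does not depend on the positions, and its unique steady state is the dimer [2,7]. Let $\overline{\mathcal M}_k$ be its Heisenberg generator, and define $V_k=\int_0^\infty e^{t\overline{\mathcal M}_k}q_k\,dt$. Then $V_k$ commutes with $H_\delta$, and

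$$\overline{\mathcal M}_kV_k=-q_k,\qquad q_k/C_1\le V_k\le C_1q_k.$$

For $V=\sum_kV_k$ we obtain $\mathcal MV=-q+\sum_{k\le l}R_{kl}$. Under $H_\delta$, the remainder $R_{kk}$ oscillates at frequencies $\pm2k\delta$, and $R_{kl}$ with $k<l$ at $(\pm k\pm l)\delta$. Every frequency component annihilates $\Psi$. Dividing by these nonzero frequencies gives Hermitian operators $U_{kl}$, supported on pairs $k$ and $l$, with

$$i[H_\delta,U_{kl}]=-R_{kl},\qquad U_{kl}\Psi=0,\qquad\|U_{kl}\|\le\frac{C_2}{\delta\,(1+l-k)}.$$

With $U=\sum_{k\le l}U_{kl}$, we then have

$$\frac{d}{dt}\langle V+U\rangle=-\langle q\rangle+\langle\mathcal MU\rangle.$$

For each $j$, the operator $\mathcal MU_{kl}$ contains a bounded number of terms supported on the pairs $k,l,j$. Applying Eq. (29) to each term and summing gives

$$\pm U\le\frac{C_3\ln N}{\delta}\,q,\qquad\pm\mathcal MU\le\frac{C_3N\ln N}{\delta}\,q.$$

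For $\delta\ge CN\ln N$ with $C$ large enough, $q/(2C_1)\le V+U\le2C_1q$ and $\frac d{dt}\langle V+U\rangle\le-\frac12\langle q\rangle$. Hence $\langle q\rangle\le4C_1^2N_p\,e^{-t/(4C_1)}$. Equation (28) follows from $1-|\Psi\rangle\langle\Psi|\le q$. ∎

## VI. CONCLUSION

Two kinds of bond and one nesting rule account for every dark state of an atomic array in a squeezed waveguide. The rule covers the dimerized and melted states of Ref. [4], as well as irregular arrays that combine them. Without Bragg neighbors, the dimer chain is the only possible dark state, and when it exists it attracts all initial states at every size and every nonzero squeezing. The approach can be exponentially slow because excited pairs excite one another. Static detunings reduce the time needed to reach infidelity $\varepsilon$ to $O(\gamma^{-1}\ln(N/\varepsilon))$ at fixed squeezing.

Three questions remain open. Uniqueness of the mixed steady state has not been proved for arrays with nodal atoms. Theorem 3 takes the strong-squeezing limit first and requires distinct pair angles, so it does not settle the scaling for exactly equidistant arrays at fixed $N_{\rm ph}$. Finally, Theorem 4 uses a total bandwidth of order $\gamma N^2\ln N$, whereas the simulations of unidirectional networks in Ref. [7] suggest that much less may suffice.
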